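# Basins of full exponent for Conway's subprime Fibonacci sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conway conjectured that every subprime Fibonacci sequence is eventually periodic. Six non-trivial cycles are known, up to sign. We prove that each attracts at least $X^{2-o(1)}$ coprime starting pairs in $[-X,X]^2$, and that the same holds for any further non-trivial cycle and any divergent trajectory. Any power-saving bound for the number of exceptions would therefore prove the conjecture in full. We also prove that the conjecture holds for $X^{2-o(1)}$ pairs in $[1,X]^2$, that almost all positive sequences fall far below their starting size, and that some grow for arbitrarily long.

## 1. Introduction

For an integer $m$, put $s(m)=m$ if $|m|\le1$ or $|m|$ is prime. Otherwise put $s(m)=m/\operatorname{lpf}(m)$, where $\operatorname{lpf}$ is the least prime factor. A *subprime Fibonacci sequence* starts from two integers and obeys $x_{n+1}=s(x_{n-1}+x_n)$. It is thus an orbit of
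$$T(x,y)=(y,s(x+y))\qquad\text{on }\mathbb Z^2 .$$
The sequence is *trivial* if it is eventually constant. The *basin* of $v\in\mathbb Z^2$ is the set of $u$ with $T^iu=T^jv$ for some $i,j\ge0$.

### Previous work

Guy, Khovanova and Salazar [GKS] made the first study of Conway's recurrence. They found positive cycles of lengths 10, 11, 18, 19, 56 and 136, and no other non-trivial cycle for positive starting values up to $10^6$. They observed numerically that each of the six attracts a stable proportion of starting pairs. They also excluded certain shapes of cycle and gave a heuristic argument against divergence. Ponomarenko, Rhinehart, Schwarz and Tong [PRST] studied more general second-order recurrences.

More is known when all pairs of earlier values may be combined. Caragiu, Vicol and Zaki [CVZ] showed that $1$ generates $\mathbb N$ under $(a,b)\mapsto s(a+b)$. Popescu [P] recently proved their conjecture that the generations grow at the golden ratio.

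For the sequences themselves, I know of no previous asymptotic lower bound for the basin of a non-trivial cycle, and of no almost-all theorem. An elementary benchmark is that $\gg X^{3/2}/\log X$ pairs in $[1,X]^2$ are eventually periodic: take pairs with a common prime factor exceeding $\sqrt{2X}$.

For the $3x+1$ map there are many results of both kinds [Te, AL, KL, Ta]; see [PT] for recent work. Those proofs use the fact that the map is defined by congruences to one fixed modulus, which $T$ is not.

### Results

Throughout, $C$ denotes an absolute constant, not always the same.

**Theorem 1.** *Let $v\in\mathbb Z^2$ start any non-trivial sequence. For all $X\ge X_0(v)$, the basin of $v$ contains at least*
$$X^2\exp\bigl(-C(\log\log X)^2\bigr)$$
*coprime pairs in $[-X,X]^2$.*

In particular, each known cycle has a basin of the largest possible exponent. The theorem also applies to a hypothetical counterexample, which gives the following.

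**Corollary.** *Suppose that for some $\epsilon>0$ and arbitrarily large $X$, at most $X^{2-\epsilon}$ pairs in $[-X,X]^2$ start an unbounded sequence. Then every subprime Fibonacci sequence is eventually periodic. Likewise, such a bound for the pairs entering non-trivial cycles other than the six known ones and their negatives implies that no other such cycle exists.*

The remaining results concern positive starting values.

**Theorem 2.** *There is an absolute constant $B$ with the following properties.*

*(a) Let $y,z\ge2$ be coprime, with no prime factor $\le B$, and let $1/3\le z/y\le3$. For large $X$, the basin of $(y,z)$ contains at least $X^2\exp(-C(\log\log X)^2)$ coprime pairs in $[1,X]^2$.*

*(b) If $g>B$ is prime and $X\ge g^2$, at least $g^{-4}X^{2-C\log\log g/\log g}$ pairs in $[1,X]^2$ reach the fixed point $(g,g)$.*

*Consequently, for large $X$, Conway's conjecture holds for at least $X^2\exp(-C\sqrt{\log X\log\log X})$ pairs in $[1,X]^2$.*

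**Theorem 3.** *All but $O(X^2/\log\log X)$ pairs in $[1,X]^2$ have an iterate with both entries below $X^{1-1/(\log\log X)^3}$.*

**Theorem 4.** *For every $N$ there are infinitely many pairs of primes $a<b$ whose sequence exceeds $2^Nb$ before any term falls below $a$.*

Conway's conjecture remains open, as does positive density of the basins. The pairs constructed for Theorem 1 have entries of opposite signs, as the definition in [GKS] allows. To obtain the same bound for a known non-trivial cycle with positive pairs alone, it suffices to find one pair in its basin satisfying Theorem 2(a). I have not done this.

### Method

We run the recurrence backwards. Call a pair *rough* if its entries have no prime factor up to about $P$. A rough pair has about $P^2$ predecessors three steps back, up to logarithms, and they are about $P$ times as large. This gives exponent $2$, provided that enough of these predecessors are again rough.

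The difficulty is that a variable of size $P$ must be sifted by all primes up to $P$ and beyond, far past the sieve limit. We show that this sifting succeeds for almost all residues of the parent (§4). A spectral gap shows that the residues arising in the tree cannot concentrate on the exceptions (§3).

The use of a spectral gap to sieve an orbit comes from Bourgain, Gamburd and Sarnak [BGS]. Here the generators grow with $P$, and we prove the gap directly. The induction in §5 is in the style of Rosenfeld's counting argument [R].

The letters $\ell,p,q$ denote primes, $\omega(m)$ is the number of prime factors of $m$, and $\mathbb E$ denotes an average. Implied constants are absolute.

## 2. Every non-trivial basin contains rough pairs

Let $(y,z)$ be coprime with $|z|\ge2$. A prime $d$ is a *legal move* if $d\le\operatorname{lpf}(z)$ and $d\nmid y$. The move replaces $(y,z)$ by $(dz-y,\,y)$. This pair is coprime, and $T$ maps it to $(y,z)$. The least prime not dividing $y$ is always a legal move.

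**Lemma 5.** *For every $B$, the basin of a non-trivial sequence contains a coprime pair $(y,z)$ with $|y|,|z|\ge2$ and $1/3\le -z/y\le1$, such that $yz$ has no prime factor $\le B$.*

*Proof.* **A prime sum** (compare [GKS]). If three consecutive terms alternate strictly in sign, then $|x_{n+1}|<|x_{n-1}|$. So the signs cannot alternate forever. As $T(-v)=-T(v)$, we may assume that the terms are eventually positive, and hence eventually at least $2$.

Suppose that only finitely many sums are prime. Then $x_n+2x_{n+1}$ is eventually non-increasing, and so eventually constant. From then on every sum is halved. The differences $|x_{n+1}-x_n|$ are then halved forever, so they vanish, and the sequence is trivial. Hence there are consecutive terms $a,b,c\ge2$ with $c=a+b$ prime.

**Opposite signs.** From $(b,c)$, the move $c$ gives $(c^2-b,b)$. Any further legal move $d\le b$ gives a pair with first entry
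$$db+b-c^2\le -b-1.$$
We now have a coprime pair whose entries have opposite signs and absolute values at least $2$. All later moves preserve these properties.

**The primes 2 and 3.** If $y$ is even, one move makes the first entry odd. Once it is odd, the move $2$ is legal and makes both entries odd. One more move $2$, if needed, ensures that $3\nmid y$.

From an odd pair with $3\nmid y$, the moves $3,3,2,2,2$ are successively legal. Indeed, the new terms are congruent to $-y,y,0,-y,y$ modulo $3$, and only the first is even. So both blocks $3322$ and $33222$ return an odd pair with first entry prime to $3$, and they can be concatenated freely. After the second block both entries are prime to $6$.

**The other primes.** We may assume $B\ge5$. The move $d$ acts on $\rho=z/y$ by $f_d(\rho)=1/(d\rho-1)$. The blocks act as permutations $F_1=f_2^2f_3^2$ and $F_2=f_2^3f_3^2$ of the finite set $\prod_{5\le\ell\le B}\mathbb P^1(\mathbb F_\ell)$. The semigroup they generate is therefore a group, and it contains $f_2$ and $f_3^2$.

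We have $f_d^2(\rho)=t/(1-t)$ with $t=\rho-1/d$. Hence $f_2^{-2}f_3^2(\rho)=\rho+1/6$. By the Chinese remainder theorem, the group contains all translations.

The group is therefore transitive. Given a point, translate its finite coordinates to $0$, apply $f_2$ to make every coordinate finite, and translate to $(1,\dots,1)$.

So some concatenation of blocks ending in $33222$ gives $\rho\equiv1\pmod\ell$ for all $5\le\ell\le B$. The resulting pair has no prime factor $\le B$. Its last two moves act by $|\rho|\mapsto1/(2|\rho|+1)$, so $1/3<|\rho|<1$. ∎

## 3. A spectral gap

### Constants and notation

We use the fundamental lemma of the sieve [FI, Lemma 6.8] in the following form. There is an absolute integer $\sigma\ge1$ such that for every $Z\ge3$ there are real weights $|\lambda_d|\le1$ with these properties:

- They are supported on odd squarefree $d\le Z^\sigma$ with all prime factors $\le Z$.
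- We have $\sum_{d\mid n}\lambda_d\le\mathbf 1_{n=1}$ whenever $n$ is a product of distinct odd primes $\le Z$.
- For every multiplicative $\nu$ with $0\le\nu(\ell)\le\min(1/2,\,2/(\ell-1))$,
$$\sum_d\lambda_d\nu(d)\gg(\log Z)^{-2}.\tag{1}$$

Fix the absolute constants
$$k=8\sigma,\qquad \delta=\frac1{10k},\qquad L=30k,\qquad \eta=\frac1{2L}.$$
Let $\mathcal Q(P)$ be the set of primes in $(P,1.1P]$, and $\mathcal R(P)$ the set of primes in $[P/7,2P]$. All scales $P,R$ below exceed a large absolute constant.

Let $\Omega=\prod_{\ell>2}\mathbb P^1(\mathbb F_\ell)$, with the product of the uniform probability measures. Let $H_\ell$ be the space of mean-zero functions of the coordinate $x_\ell$. For odd squarefree $m$, put $H_m=\bigotimes_{\ell\mid m}H_\ell$, with $H_1$ the constants. These spaces are mutually orthogonal, and $\dim H_m=m$. Coordinatewise Möbius maps act unitarily on each $H_m$.

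These maps act transitively on $\Omega$. So every orthonormal basis of $H_m$ satisfies $\sum_b|b(x)|^2=m$ for all $x$. If $G_m$ denotes the projection of a function $G$ to $H_m$, it follows that
$$\|f\|_\infty\le\sqrt m\,\|f\|_2\quad(f\in H_m),\qquad \|G_m\|_2\le\sqrt m\,\|G\|_1.\tag{2}$$
A function has *level $D$* if it lies in $\bigoplus_{m\le D}H_m$. Its square then has level $D^2$.

Define $[p]\in\prod_{\ell>2}\mathbb F_\ell^\times$ to have coordinate $p\bmod\ell$ for $\ell\ne p$, and coordinate $1$ at $\ell=p$. For a finite set $\mathcal S$ of primes, put
$$A_{\mathcal S}f(x)=\mathbb E_{p\in\mathcal S}f([p]x).$$
Its adjoint is $A_{\mathcal S}^*f(x)=\mathbb E_{p\in\mathcal S}f(x/[p])$. Also put
$$\gamma(w)=\frac{1-w}{3w-1},\qquad Uf=f\circ\gamma .$$
The map $\gamma$ has determinant $-2$, so $U$ is unitary.

Choose an orthonormal basis of $H_\ell$ consisting of:

- the $\ell-2$ non-trivial multiplicative characters, extended by zero at $0,\infty$ and normalized;
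- two *special* functions that are constant on $\mathbb F_\ell^\times$.

Every basis function is at most $\sqrt2$ in absolute value on $\mathbb F_\ell^\times$, and at most $\sqrt{\ell+1}$ at $0$ and $\infty$. A special function has mean zero, so it is $O(\ell^{-1/2})$ on $\mathbb F_\ell^\times$.

Let $\mathcal B_m$ be the resulting tensor basis of $H_m$. Each $b\in\mathcal B_m$ satisfies $b(ux)=\chi_b(u)b(x)$ for units $u$, where $\chi_b$ is a character modulo $m$. Each character occurs at most $2^{\omega(m)}$ times. In particular, $A_{\mathcal S}$ is diagonal in this basis, with eigenvalues of absolute value at most $1$.

### The estimates

**Lemma 6.** *Let $\mathcal S$ be $\mathcal Q(R)$ or $\mathcal R(R)$, and let $m\le R^k$. All but $O(m^{1/4})$ eigenvalues of $A_{\mathcal S}$ on $H_m$ have absolute value at most $m^{-\delta}\log R$.*

*Proof.* Only $O(1)$ primes of $\mathcal S$ divide $m$. So the eigenvalue at $b$ is
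$$a_b=\mathbb E_{p\in\mathcal S}\chi_b(p)+O(R^{-1}\log R).$$
Given $p_1,\dots,p_k\in\mathcal S$, there are $O(R^k/m)$ positive integers up to $(2R)^k$ congruent to $p_1\cdots p_k$ modulo $m$. Each is an ordered product of $k$ primes in at most $k!$ ways. Orthogonality gives
$$\sum_{\chi\bmod m}\bigl|\mathbb E_{p\in\mathcal S}\chi(p)\bigr|^{2k}\ll \frac{m}{|\mathcal S|^k}\cdot\frac{R^k}{m}\ll(\log R)^k .$$
Also $m(R^{-1}\log R)^{2k}\ll1$. Hence $\sum_b|a_b|^{2k}\ll2^{\omega(m)}(\log R)^k$. The number of $b$ with $|a_b|>m^{-\delta}\log R$ is therefore $\ll2^{\omega(m)}m^{1/5}\ll m^{1/4}$. ∎

**Lemma 7.** *If $m\le\min(R,R')^k$, then on $H_m$,*
$$\bigl\|A_{\mathcal Q(R)}^*\,U\,A_{\mathcal R(R')}\bigr\|\ll m^{-\delta}\log(RR').$$

*Proof.* We first show that for $b,b'\in\mathcal B_\ell$,
$$\langle Ub,b'\rangle=\frac1{\ell+1}\sum_w b(\gamma w)\overline{b'(w)}\ll\ell^{-1/2}.$$
This is trivial for $\ell=3$. For $\ell\ge5$ the points $0,\infty,1,1/3$ are distinct, and $\gamma$ maps them to $-1,-1/3,0,\infty$. At each of these points one factor is $O(1)$, so together they contribute $O(\sqrt\ell)$ to the sum.

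If $b$ or $b'$ is special, the other points trivially contribute $O(\sqrt\ell)$. Otherwise they contribute a bounded multiple of
$$\sum_{w\in\mathbb F_\ell}\chi(1-w)\,\overline{\chi(3w-1)}\,\overline{\chi'(w)},$$
with $\chi,\chi'$ non-trivial. Weil's bound for multiplicative character sums shows that this is at most $2\sqrt\ell$ in absolute value.

Thus every entry of $U$ in the basis $\mathcal B_m$ is at most $C^{\omega(m)}m^{-1/2}\ll m^{-1/3}$ in absolute value. Split each of the two diagonal operators into its $O(m^{1/4})$ exceptional eigenvalues from Lemma 6 and the rest. The term involving both exceptional parts has Hilbert–Schmidt norm $\ll m^{1/4}m^{-1/3}=m^{-1/12}$. The other terms have norm $\ll m^{-\delta}\log(RR')$. ∎

Define a bijection of $\Omega$ by
$$\Phi_{q,p}(x)=[p]\,\gamma(x/[q])-1 .$$

**Lemma 8.** *Let $R_0,\dots,R_L\in[P^{1/2},P^{(4\sigma)^L}]$. Choose $q_j\in\mathcal Q(R_j)$ and $p_{j+1}\in\mathcal R(R_{j+1})$ independently and uniformly for $0\le j<L$. Starting from any $x^{(0)}\in\Omega$, put $x^{(j+1)}=\Phi_{q_j,p_{j+1}}(x^{(j)})$. Then every $G\ge0$ of level $P^{4\sigma}$ satisfies*
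$$\mathbb E\,G(x^{(L)})\ll(\log P)^L\,\|G\|_1 .$$

*Proof.* The averaging operator for one step is the operator of Lemma 7 composed with the unitary map $f(x)\mapsto f(x-1)$. That lemma applies to every $m\le P^{4\sigma}=(P^{1/2})^k$. As $L\delta=3$, the $L$-step operator has norm $\ll m^{-3}(\log P)^L$ on $H_m$. By (2), the component $G_m$ contributes $\ll m^{-2}(\log P)^L\|G\|_1$. Now sum over $m$. ∎

## 4. Sifting for almost all residues

Put $E_3=\{1\}$, and $E_\ell=\{1,1/3\}\subset\mathbb F_\ell^\times$ for $\ell\ge5$. For $x\in\Omega$, let $\alpha_{P,Z}(x)$ be the proportion of $q\in\mathcal Q(P)$ such that
$$(x/[q])_\ell\notin E_\ell\qquad\text{for every odd }\ell\le Z.$$

**Lemma 9.** *Let $3\le Z\le P^2$. There is a real function $h$ of level $P^{2\sigma}$, with $\|h\|_2^2\le P^{-\delta/4}$, such that*
$$\alpha_{P,Z}(x)\ge3(\log P)^{-3}-|h(x)|\qquad\text{for all }x\in\Omega.$$
*If $Z^\sigma\le P^{1/3}$, we may take $h=0$.*

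*Proof.* For odd squarefree $d$, define
$$I_d(w)=\prod_{\ell\mid d}\mathbf 1_{E_\ell}(w_\ell),\qquad \beta(d)=\prod_{\ell\mid d}\frac{|E_\ell|}{\ell+1},\qquad \psi_d=\prod_{\ell\mid d}\bigl(I_\ell-\beta(\ell)\bigr)\in H_d .$$
Since $I_d=\sum_{m\mid d}\beta(d/m)\psi_m$, we can write
$$F:=\sum_d\lambda_dI_d=\sum_{m\le Z^\sigma}c_m\psi_m,\qquad |c_m|\le\prod_{2<\ell\le Z}(1+\beta(\ell))\ll(\log P)^2 .$$
Write $A=A_{\mathcal Q(P)}^*$. The sieve inequality gives $\alpha_{P,Z}\ge AF$.

Let $\bar Af(x)$ be the average of $f(ux)$ over all $u\in\prod_{\ell>2}\mathbb F_\ell^\times$. Then $\bar AI_d(x)=\nu_x(d)$ is multiplicative in $d$. Here $\nu_x(\ell)=|E_\ell|/(\ell-1)$ if $x_\ell\in\mathbb F_\ell^\times$, and $\nu_x(\ell)=0$ otherwise. By (1),
$$\bar AF(x)\gg(\log P)^{-2}\qquad\text{for every }x.\tag{3}$$
It remains to estimate $(A-\bar A)F=\sum_mc_m(A-\bar A)\psi_m$.

**Small moduli.** Let $d\le P^{1/3}$. Let $r(d)$ be the largest deviation from $1/\varphi(d)$ of the proportion of $\mathcal Q(P)$ in a reduced class modulo $d$.

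If $x$ is a unit at every $\ell\mid d$, then $I_d(x/[q])=1$ exactly when $q$ lies in one of $\prod_{\ell\mid d}|E_\ell|$ reduced classes. Otherwise $AI_d(x)=\bar AI_d(x)=0$. So $\|(A-\bar A)I_d\|_\infty\le2^{\omega(d)}r(d)$.

The Bombieri–Vinogradov theorem, with Cauchy–Schwarz and the trivial bound $r(d)\ll(\log P)/d$, gives
$$\sum_{d\le P^{1/3}}2^{\omega(d)}r(d)\ll(\log P)^{-7}.$$
Now use $\psi_m=\sum_{d\mid m}\mu(m/d)\beta(m/d)I_d$ and $\sum_{n\le P}\beta(n)\ll(\log P)^2$. We obtain
$$\sum_{m\le P^{1/3}}|c_m|\,\|(A-\bar A)\psi_m\|_\infty\ll(\log P)^{-3}.\tag{4}$$

**Large moduli.** Put
$$h=\sum_{P^{1/3}<m\le Z^\sigma}c_m(A-\bar A)\psi_m .$$
The asserted lower bound for $\alpha_{P,Z}$ follows from (3) and (4).

The operator $\bar A$ is an orthogonal projection, and $\bar AA=\bar A$. Hence $\|(A-\bar A)\psi_m\|_2\le\|A\psi_m\|_2$. Since $E_\ell\subset\mathbb F_\ell^\times$, every $b\in\mathcal B_m$ satisfies
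$$|\langle\psi_m,b\rangle|\le\prod_{\ell\mid m}\frac{2\sqrt2}{\ell+1}\le\frac{3^{\omega(m)}}m .$$
Also $\|\psi_m\|_2^2\le2^{\omega(m)}/m$. Lemma 6 therefore gives
$$\|A\psi_m\|_2^2\ll \frac{2^{\omega(m)}(\log P)^2}{m^{1+2\delta}}+\frac{9^{\omega(m)}m^{1/4}}{m^{2}}\ll\frac{(\log P)^2}{m^{1+\delta}} .$$
The terms of $h$ lie in distinct spaces $H_m$, so they are orthogonal. Hence $\|h\|_2^2\ll P^{-\delta/3}(\log P)^6$, which suffices for large $P$. ∎

## 5. The tree of predecessors

Let $P_*$ be a sufficiently large absolute constant. A *scale sequence* is a sequence of reals $P_n\ge P_*$, for $n\ge0$, with
$$P_{n+1}=P_n^{1/(4\sigma)}\quad(n<L),\qquad P_n\le P_{n+1}\le P_n^{1+\eta}\quad(n\ge L).$$
Fix a sign $\varepsilon=\pm1$. A *$P$-node* is a coprime pair $(y,z)$ such that $yz$ has no prime factor $\le2P$ and $1/3\le\varepsilon z/y\le3$.

**Proposition 10.** *Let $(P_n)$ be a scale sequence, let $N\ge1$, and let $(y_0,z_0)$ be a $P_0$-node. Suppose either that $g=1$ and $|y_0|,|z_0|\ge2$, or that $g$ is a prime exceeding $2\max_{n\le N}P_n$. Then there are at least*
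$$\prod_{n<N}\frac{P_n^2}{(\log P_n)^8}$$
*coprime pairs $(y,z)$ with*
$$|y|,|z|\le|y_0|\prod_{n<N}3P_n,\qquad T^{3N}(gy,gz)=(gy_0,gz_0).$$
*If $y_0,z_0>0$, these pairs are positive.*

*Proof.* **Step 1: from a node to a state.** Let $(y,z)$ be a $P$-node, where $P=P_n$. Call a prime $p$ *usable* if $e=pz-y$ satisfies
$$0.5P\le\varepsilon e/y\le0.55P\tag{5}$$
and has at most $\sqrt P$ divisors in $\mathcal Q(P)$. We then call $(e,y)$ a *state*.

Condition (5) places $p$ in a subinterval of $[P/7,2P]$ of length between $P/60$ and $0.15P$. No $q\in\mathcal Q(P)$ divides $z$, so each such $q$ divides $pz-y$ for at most one $p$ in this interval. The divisor condition therefore excludes at most $\sqrt P$ values of $p$. By the prime number theorem there are at least $u_n/100$ usable primes, where $u_n=P_n/\log P_n$.

In every state, $e$ is even and non-zero, $\gcd(e,y)=1$, and $3\nmid y$.

**Step 2: from a state to a node.** For $q\in\mathcal Q(P)$, put
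$$z'=qy-e,\qquad y'=3e-qy .$$
Call $q$ *successful* if $q\nmid e$ and $y'z'$ has no prime factor $\le Z:=2P_{n+1}$. We check that $(y',z')$ is then a $P_{n+1}$-node.

The integer $z'$ is odd and prime to $e$, and $y'+z'=2e$. So $y'$ and $z'$ are coprime. With $w=e/(qy)$ we have $\varepsilon w\in[5/11,\,0.55]$ and
$$y'=qy(3w-1),\qquad z'=qy(1-w),\qquad z'/y'=\gamma(w).$$
It follows that $\varepsilon z'/y'\in[1/2,3/2]$ and $2\le|y'|,|z'|\le3P|y|$. Both $y'$ and $z'$ are positive if $\varepsilon=1$ and $y>0$.

The identities
$$y'+z'=2e,\qquad z'+e=qy,\qquad e+y=pz$$
show that $gy',gz',ge,gy,gz$ are consecutive terms of a subprime Fibonacci sequence. Indeed, $|ge|,|gy|,|gz|\ge2$, and neither $gy$ nor $gz$ has a prime factor $\le2P$. Thus $T^3(gy',gz')=(gy,gz)$.

**Step 3: residues.** The *class* of a state is the point $x\in\Omega$ with $x_\ell=e/y\bmod\ell$. Suppose that $q$ is counted by $\alpha_{P,Z}(x)$ and that $q\nmid e$. Then $y'z'$ is prime to $2q$.

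For any other prime $\ell$, we have $\ell\mid y'z'$ exactly when $x_\ell/q\in E_\ell$. For $\ell=3$ this uses $3\nmid y$. So $q$ is successful, and the proportion of successful $q$ is at least
$$\alpha_{P,Z}(x)-O(P^{-1/2}\log P).\tag{6}$$

If a successful $q$ is followed by a usable $p'$, the next state has ratio $p'\gamma(e/(qy))-1$. Its class therefore agrees with $\Phi_{q,p'}(x)$ at every odd prime other than $q$ and $p'$.

**Step 4: the induction.** A *path of length $n$* is a list $p_0,q_0,p_1,\dots,q_{n-1},p_n$ of alternately usable and successful primes, starting from $(y_0,z_0)$. It ends at a state. Let $M_n$ be the number of such paths, so that $M_0\ge u_0/100$. We claim that
$$M_{n+1}\ge M_n\,\frac{u_nu_{n+1}}{(\log P_n)^4}.\tag{7}$$

Write $P=P_n$ and $\kappa=(\log P)^{-3}$. Let $h$ be given by Lemma 9 with $Z=2P_{n+1}$. Call a path of length $n$ *bad* if the proportion of successful $q$ at its last state is below $\kappa$. If at most half the paths are bad, then
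$$M_{n+1}\ge\tfrac12M_n\,\kappa\,|\mathcal Q(P)|\,\frac{u_{n+1}}{100},$$
which implies (7) when $P_*$ is large.

If $n<L$, then $Z^\sigma\le P^{1/3}$, so $h=0$. By (6), no path is bad.

Now let $n\ge L$, and assume (7) at all smaller indices. Since $(1+\eta)^L<2$, the scales $P_{n-L},\dots,P_n$ lie in $[P^{1/2},P^{(4\sigma)^L}]$.

Consider a path of length $n$ with final class $x$. Take the class of its prefix of length $n-L$, and apply successively the maps $\Phi_{q_j,p_{j+1}}$ for $n-L\le j<n$. Call the result $\tilde x$. By Step 3, $x$ and $\tilde x$ differ in at most $2L$ coordinates $\ell$, each with $\ell\ge P^{1/2}/7$.

The condition at one such coordinate excludes only $O(P/\ell+1)$ primes $q$. Hence
$$\alpha_{P,Z}(x)\ge\alpha_{P,Z}(\tilde x)-O(P^{-1/2}\log P).$$
By (6) and Lemma 9, every bad path has $|h(\tilde x)|>\kappa$.

To bound the number of bad paths, fix the prefix. Let each remaining pair $(q_j,p_{j+1})$ range over all of $\mathcal Q(P_j)\times\mathcal R(P_{j+1})$, whether or not the result is a path. Lemma 8 with $G=h^2$, together with Markov's inequality, bounds the total by
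$$\ll M_{n-L}\Bigl(\prod_{j=n-L}^{n-1}u_ju_{j+1}\Bigr)\kappa^{-2}(\log P)^LP^{-\delta/4}.$$
By the induction hypothesis, this is
$$\ll M_n(\log P)^{5L+6}P^{-\delta/4}.$$
The implied constant is absolute. So for large $P_*$ at most half the paths are bad, and (7) follows.

**Step 5: counting nodes.** The last node $(y,z)$ of a path of length $N$ determines $p_0,q_0,\dots,p_{N-1},q_{N-1}$, because these can be read from the forward orbit of $(gy,gz)$. So each node is the last node of at most $2P_N$ such paths. By (7) and $\log P_{n+1}\le2\log P_n$, the number of distinct last nodes is at least
$$\frac{M_N}{2P_N}\ge\frac1{200\log P_0}\prod_{n<N}\frac{P_n^2}{2(\log P_n)^6}\ge\prod_{n<N}\frac{P_n^2}{(\log P_n)^8}.$$
Their other properties were established in Step 2. ∎

## 6. Proofs of Theorems 1 and 2

Put $B=3P_*^{(4\sigma)^L}$.

**Theorems 1 and 2(a).** For Theorem 1, take the pair $(y_0,z_0)$ from Lemma 5, with $\varepsilon=-1$. For Theorem 2(a), take the given pair, with $\varepsilon=1$. In both cases take $g=1$.

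For $R\ge P_*$, define a scale sequence by
$$P_n=P_*^{(4\sigma)^{L-n}}\quad(n\le L),\qquad P_n=\min\bigl(R,\;P_*^{(1+\eta)^{n-L}}\bigr)\quad(n\ge L).$$
Then $(y_0,z_0)$ is a $P_0$-node. Let $N=\lceil C_1\log\log X\rceil$, where $C_1$ is a large absolute constant, and let $X$ be large.

The quantity $|y_0|\prod_{n<N}3P_n$ is continuous in $R$. At $R=P_*$ it is at most $|y_0|(\log X)^{O(1)}<X$, and for large $R$ it exceeds $X$. Choose $R$ to make it equal to $X$. Proposition 10 then gives at least
$$\frac{X^2}{y_0^2}\bigl(9(\log X)^8\bigr)^{-N}\ge X^2\exp\bigl(-C(\log\log X)^2\bigr)$$
pairs of the required kind.

**Theorem 2(b).** Take $(y_0,z_0)=(1,1)$, $\varepsilon=1$ and $P_0=g/3$. The scales $P_1,\dots,P_L$ are then determined, and $P_L\ge P_*$ because $g>B$. Put $P_n=P_L$ for $n\ge L$.

Let $N\ge1$ be maximal with $g\prod_{n<N}3P_n\le X$. Then $\prod_{n<N}3P_n\ge X/g^2$ and $N\ll\log X/\log g$. Proposition 10 gives at least
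$$g^{-4}X^2\bigl(9(\log g)^8\bigr)^{-N}\ge g^{-4}X^{2-C\log\log g/\log g}$$
pairs $(gy,gz)\in[1,X]^2$ that reach $(g,g)$. For the last assertion of Theorem 2, choose $g$ with $\log g\asymp\sqrt{\log X\log\log X}$. ∎

## 7. Almost all sequences descend

We prove Theorem 3. As in Terras's argument [Te], we classify starting pairs by their first divisors. Here the classes are sifted sets rather than residue classes. Put $Y=X^{1/10}$ and $\xi=\log\log X$.

Let $w=(d_1,\dots,d_j)$ be a word of primes, possibly empty, with product $D$. For $(x_0,x_1)\in\mathbb Z^2$, set $x_{i+1}=(x_{i-1}+x_i)/d_i$ for $1\le i\le j$. For $t\ge1$, let $S(w,t)$ be the set of starting pairs such that:

- each of these $x_{i+1}$ is an integer divisible by no prime below $d_i$;
- $x_j+x_{j+1}$ is divisible by no prime $\le t$.

This set is periodic. Write $\pi(w,t)$ for its density, and put $\pi(w)=\pi(w,1)$. There is a disjoint decomposition
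$$S(w,1)=S(w,t)\sqcup\bigsqcup_{p\le t}S(wp,1).\tag{8}$$

We use the coordinates $u=(x_j,x_{j+1})$. Then $(x_0,x_1)=Mu$ for an integer matrix $M$ with $|\det M|=D$. Each $x_i$ is an integer linear form in $u$, and the absolute values of its coefficients sum to at most $\prod(d_i+1)\le D^2$. The conditions exclude some proportion $\nu(\ell)$ of the classes $u\in\mathbb F_\ell^2$, so
$$\pi(w,t)=D^{-1}\prod_\ell(1-\nu(\ell)).$$
We need three facts.

**(i) If $Dt\le Y$, then $|S(w,t)\cap[1,X]^2|\ll\pi(w,t)X^2$.**

We may assume that $S(w,t)$ is non-empty. Then each condition modulo $\ell$ excludes one line. Since $\sum_{\ell\le z}(\log\ell)/\ell\le\log z$, we get
$$\sum_\ell\nu(\ell)\log\ell\le\log(Dt)\le\log Y.$$
The two-dimensional large sieve [S, §12.1] bounds the number of admissible $u$ in a square of side $X^{1/2}$ by $O(X/J)$, where
$$J=\sum_{m\le X^{1/4}}\mu^2(m)\prod_{\ell\mid m}\frac{\nu(\ell)}{1-\nu(\ell)}.$$
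Form a random squarefree integer $m$ by including each $\ell$ independently with probability $\nu(\ell)$. By Markov's inequality,
$$J\prod_\ell(1-\nu(\ell))=\Pr(m\le X^{1/4})\ge3/5.$$
Finally, tile the plane with squares of side $X^{1/2}$. Since $D^2X^{1/2}\le X$, the squares meeting $M^{-1}[1,X]^2$ lie in $M^{-1}[-X,2X]^2$. Their total area is $O(X^2/D)$, which proves (i).

**(ii) If $D\le Y$ and $t\ge2$, then $\pi(w,t)\ll\pi(w)\,\xi/\log t$.**

At $u=(1,-1)$ the values $x_i$ alternate in sign and are non-zero. Let $\Delta$ be the absolute value of their product, so $\log\Delta\ll(\log X)^2$. For $\ell\nmid\Delta$, the $\ell-1$ non-zero multiples of $(1,-1)$ satisfy all conditions modulo $\ell$ that define $S(w,1)$. They also have $x_j+x_{j+1}\equiv0$. Therefore
$$\pi(w,t)\le\pi(w)\prod_{\ell\le t,\ \ell\nmid\Delta}\Bigl(1-\frac{\ell-1}{\ell^2}\Bigr)\ll\frac{\pi(w)}{\log t}\cdot\frac{\Delta}{\varphi(\Delta)}\ll\frac{\pi(w)\,\xi}{\log t}.$$
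The first inequality also shows that $\pi(w,t)\to0$ as $t\to\infty$, for every word $w$.

**(iii) If $d_j=2$, then $\pi(w,2)=\pi(w)/2$.**

Indeed $x_{j-1}\equiv x_j\pmod2$, so the conditions modulo $2$ that define $S(w,1)$ involve only $x_j$.

**Conclusion.** By (8) and the remark ending (ii), the numbers $\pi(w)$ define the law of a random infinite word. Let $n=\lceil30\log X/\xi^3\rceil$. Conditionally on a prefix with product at most $Y$, fact (ii) gives
$$\mathbb E\min(\log d_{j+1},\log Y)\ll1+\int_1^{\log Y}\frac{\xi}{a}\,da\ll\xi^2 .$$
Sum these truncated logarithms over the first $n$ letters, stopping after the product first exceeds $Y$. Markov's inequality gives
$$\Pr(d_1\cdots d_n>Y)\ll\frac{n\xi^2}{\log Y}\ll\frac1\xi .$$
By (iii), any two consecutive letters include an odd prime with probability at least $1/2$, conditionally on the past. So with probability $1-O(1/n)$, at least $n/5$ of the first $n$ letters are odd.

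By (8), $\mathbb Z^2$ is partitioned into two families of sets:

- the sets $S(w,Y/D)$ with $|w|<n$ and $D\le Y$;
- the sets $S(w,1)$ with $|w|=n$ and $D\le Y$.

The first family has total density $\Pr(d_1\cdots d_n>Y)$. By (i), all but $O(X^2/\xi)$ pairs in $[1,X]^2$ therefore lie in a set of the second family whose word has at least $n/5$ odd letters.

Discard also the at most $XY$ pairs with $x_1\le Y$. For the remaining pairs, $x_{i+1}\ge x_1/D>1$ for $1\le i\le n$. So the $x_i$ are the actual terms of the subprime Fibonacci sequence.

The quantity $x_i+2x_{i+1}$ is unchanged by a letter $2$, and is multiplied by at most $5/6$ by an odd letter. Hence, for large $X$,
$$x_n+2x_{n+1}\le3X(5/6)^{n/5}<X^{1-1/\xi^3}.\qquad∎$$

## 8. Arbitrarily long growth

We prove Theorem 4 using the following theorem of Green, Tao and Ziegler [GT1, GT2, GTZ]. Take finitely many pairwise non-proportional integer linear forms that are positive on a non-empty open convex cone. Suppose that for each prime there is an integer point at which it divides none of the forms. Then the forms are simultaneously prime at infinitely many integer points of the cone.

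Let $N\ge1$, and let $W$ be $9$ times the product of the odd primes up to $2N+2$. Choose $r\ge1$ with $r\equiv-4\pmod{\varphi(W)}$, and put $t=(-1/2)^r$. Then $t\equiv16\pmod W$.

Performing $r$ averaging steps and then two plain additions sends $(a,b)$ to
$$K(a,b)=\Bigl(\frac{(2+t)a+(4-t)b}{3},\ a+2b\Bigr).$$
The matrix $K$ has positive entries and determinant $t$.

Read backwards from a pair $(a',b')$, the preceding terms are $b'-a'$, then $2a'-b'$, and then $r$ terms given by $x_{i-1}=2x_{i+1}-x_i$. So $K^{-1}$ is integral. If $a'$ and $b'$ are odd, then $b'-a'$ is even and all the earlier terms are odd.

Consider the $2N+2$ integer linear forms in $u\in\mathbb Z^2$ given by
$$(a_j,b_j)=K^{j-N}u\qquad(0\le j\le N).$$
They are positive on the cone $0<a_0<b_0$. The forms $a_{j+1},b_{j+1}$ are independent, and each is a strictly positive combination of $a_j,b_j$. So no two of the forms are proportional. The local conditions also hold:

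- For $\ell=2$, take $u=(1,1)$.
- For $\ell\mid W$, we have $K(2,1)\equiv4\,(2,1)\pmod\ell$. Take $u=(2,1)$.
- For $\ell>2N+2$, the matrix $K$ is invertible modulo $\ell$. The forms vanish on at most $2N+2$ of the $\ell+1$ lines through the origin.

So all the forms are prime for infinitely many $u$ in the cone. For each such $u$ with odd entries, the subprime Fibonacci sequence from $(a_0,b_0)$ follows the prescribed steps to $(a_N,b_N)$. Every term on the way is an average or a sum of its two predecessors, so none is below $a_0$. Finally $b_{j+1}>2b_j$, so $b_N>2^Nb_0$. ∎

## References

[AL] D. Applegate and J. C. Lagarias, Density bounds for the $3x+1$ problem I, *Math. Comp.* 64 (1995), 411–426.

[BGS] J. Bourgain, A. Gamburd and P. Sarnak, Affine linear sieve, expanders, and sum-product, *Invent. Math.* 179 (2010), 559–644.

[CVZ] M. Caragiu, P. A. Vicol and M. Zaki, On Conway's subprime function, a covering of $\mathbb N$ and an unexpected appearance of the golden ratio, *Fibonacci Quart.* 55 (2017), 327–331.

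[FI] J. Friedlander and H. Iwaniec, *Opera de Cribro*, Amer. Math. Soc., 2010.

[GKS] R. K. Guy, T. Khovanova and J. Salazar, Conway's subprime Fibonacci sequences, *Math. Mag.* 87 (2014), 323–337.

[GT1] B. Green and T. Tao, Linear equations in primes, *Ann. of Math.* 171 (2010), 1753–1850.

[GT2] B. Green and T. Tao, The Möbius function is strongly orthogonal to nilsequences, *Ann. of Math.* 175 (2012), 541–566.

[GTZ] B. Green, T. Tao and T. Ziegler, An inverse theorem for the Gowers $U^{s+1}[N]$-norm, *Ann. of Math.* 176 (2012), 1231–1372.

[KL] I. Krasikov and J. C. Lagarias, Bounds for the $3x+1$ problem using difference inequalities, *Acta Arith.* 109 (2003), 237–258.

[P] R. Popescu, Golden-ratio growth of Conway's subprime closure, arXiv:2609.14188.

[PRST] V. Ponomarenko, S. Rhinehart, L. Schwarz and J. Tong, On subprime recurrences, *Amer. Math. Monthly* 133 (2026), 275–280.

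[PT] A. Petojević and S. Tamura, Coalescence of orbits, natural density of invariant sets and primes for Collatz-type maps, arXiv:2611.39424.

[R] M. Rosenfeld, Another approach to non-repetitive colorings of graphs of bounded degree, *Electron. J. Combin.* 27 (2020), P3.43.

[S] J.-P. Serre, *Lectures on the Mordell–Weil Theorem*, Vieweg, 1989.

[Ta] T. Tao, Almost all orbits of the Collatz map attain almost bounded values, *Forum Math. Pi* 10 (2022), e12.

[Te] R. Terras, A stopping time problem on the positive integers, *Acta Arith.* 30 (1976), 241–252.
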